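\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{stp}[lem]{Setup}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{dua}[lem]{Duality}
\newtheorem{mfr}[lem]{Minimal free resolutions}

\newcommand{\MCM}{\mathsf{MCM}}
\newcommand{\fg}{\mathsf{mod}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}[2]{\operatorname{Hom}_R(#1,#2)}
\newcommand{\Ext}[3]{\operatorname{Ext}_R^{#1}(#2,#3)}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Maximal Cohen--Macaulay envelopes]
{Maximal Cohen--Macaulay envelopes\\ from minimal free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


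\keywords{Envelope; maximal Cohen--Macaulay module; minimal free resolution;
special preenvelope.}

\subjclass[2020]{13C14; 13D02}

\begin{abstract}
Holm proved that finitely generated modules over a Cohen--Macaulay (CM) local
ring with a dualizing module have special maximal CM preenvelopes, and that
they have maximal CM envelopes when the ring is henselian. His argument rests
on the approximation theory of Auslander and Buchweitz. We give a short direct
proof, in which the envelope is the cokernel of one matrix in a minimal free
resolution and its minimality follows from Nakayama's lemma. The ring need not
be henselian. Holm's theorems on unique lifting and on cosyzygies follow from
the same construction.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen--Macaulay (CM) local ring of dimension $d$ that admits a
dualizing module $\Omega$. Write $(-)^\dagger=\Hom{-}{\Omega}$, and let $\MCM$
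be the subcategory of maximal CM modules in the category $\fg$ of finitely
generated $R$-modules. Approximation by $\MCM$ from the right is classical.
Special $\MCM$-precovers exist by Auslander and Buchweitz \cite[Thm.~A]{AB},
and over a henselian ring they can be reduced to covers by Takahashi
\cite[Cor.~2.5]{Tak}, who follows Yoshino. Approximation from the left is the
subject of Holm's main theorem \cite[Thm.~A]{Holm}. Our purpose is to give a
simpler proof of that theorem, in the following form.

\begin{thmA}
Let $M$ be a finitely generated $R$-module.
\begin{enumerate}
\item[(a)] There is a special $\MCM$-preenvelope of $M$.
\item[(b)] There is an $\MCM$-envelope of $M$, and all such envelopes are
special.
\item[(c)] If $\nu$ is any special $\MCM$-preenvelope of $M$, then the
injective dimension of $\Hom{\Coker\nu}{\Omega}$ is finite.
\end{enumerate}
\end{thmA}

In \cite{Holm}, part (a) is obtained by dualizing an Auslander--Buchweitz
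approximation of $M^\dagger$, with the help of a lemma that carries vanishing
of $\operatorname{Ext}^1$ across the duality. Part (b) is obtained, for
henselian $R$, by dualizing a cover. Part (c) uses the same lemma together with
the existence of hulls of finite injective dimension.

We need neither that lemma nor any of these three existence theorems. Instead
we write the envelope down: its target is
\[
  X=\Coker(P^{-1}\to P^0),
\]
where $P$ is the minimal free resolution of
$\mathbf{R}\!\Hom{M^\dagger}{\Omega}$. The part of $P$ in degrees $\leqslant0$
shows that $X$ is maximal CM. The part in positive degrees gives a map
$\mu\colon M\to X$ and, for $Y\in\MCM$, an exact sequence
\[
  \Hom{P^1}{Y}\longrightarrow\Hom{X}{Y}\longrightarrow\Hom{M}{Y}
  \longrightarrow0 .
\]
As $X$ maps into $\m P^1$, where $\m$ is the maximal ideal, an endomorphism of
$X$ that fixes $\mu$ is the identity modulo $\m$. So $\mu$ is an envelope, and
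the rest is formal. The details are in Section~\ref{sec:envelopes}. Beyond
elementary homological algebra, they rely only on the textbook properties of
$\Omega$ listed in \ref{duality}.

Several ingredients have a history. Comparing a free resolution with the dual
of another one is a known way to produce \emph{right} approximations of CM
modules; see the gluing construction of Herzog and Martsinkovsky \cite{HM}, and
Eisenbud and Schreyer \cite[Prop.~1.1]{ES}, whose mapping cone argument we use.
Miyachi \cite{Miy} discusses right approximations in connection with derived
duality. The idea of passing to $M^\dagger$ and swapping the arguments of
$\operatorname{Hom}$ is taken from \cite{Holm}. Closest to this note is the
work of Matsui \cite[Thm.~1.2]{Mat}, who characterizes special preenvelopes by
means of complexes $M\to X\to P^1\to P^2\to\cdots$ with $P^i$ free. He also
observes that, over a henselian ring, a special preenvelope differs from the
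envelope by a free summand. Matsui relies on \cite{Holm} for existence, whereas
we construct the complex first and deduce existence from it. Finally,
Hashimoto and Shida \cite{HS} showed that $\MCM$-covers exist without
completeness, so the henselian hypothesis can also be removed by combining
their theorem with Holm's argument. What is offered here is therefore the
proof, and not the statement.

The construction also accounts for the other two theorems of \cite{Holm}. We
derive them in Sections~\ref{sec:ulp} and~\ref{sec:cosyz}, which are not needed
for Theorem~A.

\begin{thmB}[Holm]
Each of the conditions below implies the other three.
\begin{enumerate}
\item[(i)] $M^\dagger\in\MCM$ for all $M\in\fg$.
\item[(ii)] $d\leqslant2$.
\item[(iii)] The embedding of $\MCM$ in $\fg$ admits a left adjoint.
\item[(iv)] All $M\in\fg$ admit $\MCM$-envelopes with the unique lifting
property.
\end{enumerate}
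\end{thmB}

\begin{thmC}[Holm]
If $M\in\fg$ and $n\geqslant d$, then all $n$th cosyzygies of $M$ with respect
to $\MCM$ lie in $\MCM$.
\end{thmC}

\section{Preliminaries}

\begin{stp}
We fix a commutative noetherian CM local ring $(R,\m,k)$ of dimension $d$ and a
dualizing module $\Omega$. All modules are finitely generated, and the zero
module counts as maximal CM. Complexes are indexed cohomologically.
\end{stp}

\begin{dfn}
A homomorphism $\mu\colon M\to X$ with $X\in\MCM$ is an
\emph{$\MCM$-preenvelope} if $\Hom{\mu}{Y}$ is surjective for all $Y\in\MCM$.
Such a preenvelope is \emph{special} if $\Ext{1}{\Coker\mu}{Y}=0$ for all
$Y\in\MCM$, and it is an \emph{$\MCM$-envelope} if each $\varphi\colon X\to X$
with $\varphi\mu=\mu$ is bijective. As in \cite{Holm}, none of these notions
requires $\mu$ to be injective.
\end{dfn}

\begin{dua}
\label{duality}
We use the following facts from Bruns and Herzog
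\cite[Sec.~3.3, especially Thm.~3.3.10, and Cor.~3.5.11]{BH}. The module
$\Omega$ is maximal CM of injective dimension $d$. A module $Y$ is maximal CM
if and only if $\Ext{i}{Y}{\Omega}=0$ for all $i>0$. In that case $Y^\dagger$
is maximal CM, and the natural map $Y\to Y^{\dagger\dagger}$ is bijective.

Consequently, $\MCM$ is closed under extensions, direct summands, and kernels
of surjections. Moreover, Hom-tensor adjunction gives isomorphisms
\begin{equation}
  \label{eq:swap}
  \Hom{Y^\dagger}{N^\dagger}\cong\Hom{N}{Y^{\dagger\dagger}}\cong\Hom{N}{Y}
\end{equation}
that are natural in $N\in\fg$ and $Y\in\MCM$.
\end{dua}

\begin{mfr}
\label{minimal}
Let $G$ be a complex in $\fg$ with $\HH^i(G)=0$ for $i\gg0$. Then there is a
quasi-isomorphism $P\to G$ such that each $P^i$ is finitely generated and free,
the differential maps $P^i$ into $\m P^{i+1}$, and $P$ vanishes above the top
degree of $\HH(G)$. This is standard; see Roberts
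\cite[Ch.~2]{Rob}.\footnote{The construction is by descending induction,
starting from zero. Suppose that $P^{>i}\to G$ has been built and that its cone
$K$ is exact above degree $i$. Let $P^i$ be free on a minimal generating set of
$\HH^i(K)$, and lift the generators to cocycles in $K^i=P^{i+1}\oplus G^i$. Up
to sign, this defines $P^i\to P^{i+1}$ and $P^i\to G^i$. The new cone is exact
above degree $i-1$. Its cocycles of degree $i-1$ have their first component in
$\Ker(P^i\to\HH^i(K))\subseteq\m P^i$, which gives minimality at the next
step.}
\end{mfr}

\section{Construction of $\MCM$-envelopes}
\label{sec:envelopes}

This section contains the proof of Theorem~A. Given a module $M$, choose a
resolution $F\to M^\dagger$ by finitely generated free modules. The cohomology
$\HH^i(F^\dagger)=\Ext{i}{M^\dagger}{\Omega}$ vanishes unless
$0\leqslant i\leqslant d$. Let $\alpha\colon P\to F^\dagger$ be a minimal free
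resolution as in \ref{minimal}, so that $P^i=0$ for $i>d$, and put
\[
  X=\Coker(P^{-1}\to P^0).
\]
The differential of $P$ induces a map $\partial\colon X\to P^1$ with image in
$\m P^1$.

\begin{prp}
\label{prp:key}
The module $X$ is maximal CM, and there is a homomorphism $\mu\colon M\to X$
such that the sequence
\begin{equation}
  \label{eq:key}
  \cdots\to\Hom{P^2}{Y}\to\Hom{P^1}{Y}
  \xrightarrow{\partial^*}\Hom{X}{Y}
  \xrightarrow{\mu^*}\Hom{M}{Y}\to0
\end{equation}
is exact for every $Y\in\MCM$.
\end{prp}

\begin{proof}
The cone of $\alpha$ is an exact complex of maximal CM modules. By dimension
shifting, its cocycle modules $Z^i$ satisfy
\[
  \Ext{1}{Z^i}{\Omega}\cong\Ext{d+1}{Z^{i+d}}{\Omega}=0,
\]
so the cone stays exact under $(-)^\dagger$. Hence
$\alpha^\dagger\colon F\cong F^{\dagger\dagger}\to P^\dagger$ is a
quasi-isomorphism. Thus the cohomology of $P^\dagger$ is $M^\dagger$ in degree
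$0$ and zero elsewhere.

As $P$ is exact in negative degrees, $\cdots\to P^{-1}\to P^0$ is a free
resolution of $X$. Therefore $\Ext{i}{X}{\Omega}=\HH^i(P^\dagger)=0$ for $i>0$,
and $X$ is maximal CM. The cocycles of degree $0$ in $P^\dagger$ form the
module $X^\dagger$, so we also have an exact sequence
\[
  0\longrightarrow(P^d)^\dagger\longrightarrow\cdots\longrightarrow
  (P^1)^\dagger\xrightarrow{\ \partial^\dagger\ }X^\dagger
  \longrightarrow M^\dagger\longrightarrow0 .
\]

Let $Y\in\MCM$. The functors $\Ext{>0}{Y^\dagger}{-}$ vanish on each
$(P^i)^\dagger$, which is a sum of copies of $\Omega$. By induction from the
left, they vanish on the image of each $(P^i)^\dagger$ in the sequence above.
Hence that sequence stays exact under $\Hom{Y^\dagger}{-}$. By \eqref{eq:swap},
the result has the form \eqref{eq:key}, with a last map
$\varepsilon_Y\colon\Hom{X}{Y}\to\Hom{M}{Y}$ that is natural in $Y\in\MCM$. Put
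$\mu=\varepsilon_X(1_X)$. Naturality gives $\varepsilon_Y(f)=f\mu$ for all
$f\colon X\to Y$.
\end{proof}

Next we recall two formal properties of envelopes, the first of which is
Wakamatsu's lemma. Both are well known, see Xu \cite[Secs.~1.2 and~2.1]{Xu},
and the usual proofs are included for completeness.

\begin{lem}
\label{lem:formal}
Let $\lambda\colon N\to U$ be an $\MCM$-envelope.
\begin{enumerate}
\item[(a)] The preenvelope $\lambda$ is special.
\item[(b)] For each $\MCM$-preenvelope $\nu\colon N\to V$ there is an
$L\in\MCM$ such that $\Coker\nu\cong\Coker\lambda\oplus L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $q\colon U\to C$ be the cokernel of $\lambda$, and let
$0\to Y\to E\xrightarrow{p}C\to0$ be exact with $Y\in\MCM$. The pullback
$U\times_CE$ is an extension of $U$ by $Y$, so it is maximal CM. Thus
$(\lambda,0)\colon N\to U\times_CE$ extends along $\lambda$ to a map
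$(\varphi,\psi)\colon U\to U\times_CE$. This means that
$\varphi\lambda=\lambda$, $\psi\lambda=0$, and $p\psi=q\varphi$. Now $\varphi$
is invertible, and $\psi\varphi^{-1}$ is a lift of $q$ that vanishes on
$\lambda(N)$. It therefore induces a section of $p$.

(b) Choose $s\colon U\to V$ and $r\colon V\to U$ with $s\lambda=\nu$ and
$r\nu=\lambda$. Then $rs$ is invertible, so $s$ is injective and
$V=s(U)\oplus\Ker r$. As $\nu=s\lambda$, we can take $L=\Ker r$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The map $\mu$ from Proposition~\ref{prp:key} is an $\MCM$-preenvelope. Suppose
that $\varphi\colon X\to X$ satisfies $\varphi\mu=\mu$. By \eqref{eq:key} with
$Y=X$, we have $1_X-\varphi=h\partial$ for some $h\colon P^1\to X$, and hence
\[
  (1_X-\varphi)(X)\subseteq h(\m P^1)\subseteq\m X .
\]
By Nakayama's lemma $\varphi$ is surjective, and so it is bijective, as $X$ is
noetherian. Thus $\mu$ is an $\MCM$-envelope. Together with
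Lemma~\ref{lem:formal}(a), this proves (a) and (b).

For (c), write $\Coker\nu\cong\Coker\mu\oplus L$ with $L\in\MCM$, using
Lemma~\ref{lem:formal}(b). Take an exact sequence $0\to Y\to R^b\to L\to0$. Then
$Y$ is maximal CM, so $\Ext{1}{L}{Y}=0$ because $\nu$ is special. The sequence
splits, whence $L\cong R^c$ for some $c$, and
\[
  (\Coker\nu)^\dagger\cong\Ker(\mu^\dagger)\oplus\Omega^c .
\]
By \eqref{eq:key} with $Y=\Omega$, the module $\Ker(\mu^\dagger)$ has a finite
resolution by sums of copies of $\Omega$. Since $\Omega$ has finite injective
dimension, (c) follows.
\end{proof}

\section{The unique lifting property}
\label{sec:ulp}

An $\MCM$-envelope $\lambda$ has the \emph{unique lifting property} if
$\Hom{\lambda}{Y}$ is bijective for all $Y\in\MCM$. We keep the notation of
Section~\ref{sec:envelopes} and first bound the length of $P$ on the right.
Dualizing a free presentation of $M$ gives an exact sequence
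$0\to M^\dagger\to\Omega^a\to\Omega^b\to T\to0$. Hence
$\Ext{i}{M^\dagger}{\Omega}\cong\Ext{i+2}{T}{\Omega}$ for $i>0$, and so
\begin{equation}
  \label{eq:bound}
  \Ext{i}{M^\dagger}{\Omega}=0\quad\text{and}\quad P^i=0
  \qquad\text{for } i>\max\{0,d-2\}.
\end{equation}

\begin{proof}[Proof of Theorem~B]
(i)$\Leftrightarrow$(iv): If $M^\dagger$ is maximal CM, then $P^1=0$, so
$\mu^*$ in \eqref{eq:key} is bijective. Conversely, if $M\to U$ has the unique
lifting property, then $M^\dagger\cong U^\dagger\in\MCM$.

(iii)$\Leftrightarrow$(iv): An envelope with the unique lifting property is the
same thing as a universal arrow from $M$ to the embedding of $\MCM$ in $\fg$. A
functor has a left adjoint precisely when every object has a universal arrow to
it.

(i)$\Leftrightarrow$(ii): Here we follow \cite{Holm}. If $d\leqslant2$, then
(i) holds by \eqref{eq:bound}. Conversely, take $\beta\colon R^b\to R$ with
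cokernel $k$. By (i), the module
$\Ker\beta\cong(\Coker(\beta^\dagger))^\dagger$ is maximal CM, so
$\Ext{i}{k}{\Omega}=0$ for $i>2$. As $\Omega$ has depth $d$, we get
$d\leqslant2$.
\end{proof}

\section{Cosyzygies}
\label{sec:cosyz}

Cosyzygies of $M$ with respect to $\MCM$ are defined recursively. The $0$th one
is $M$, and an $(n+1)$st one is the cokernel of any $\MCM$-preenvelope of an
$n$th one.

\begin{proof}[Proof of Theorem~C]
Let $A$ be the sequence
\[
  0\longrightarrow M\xrightarrow{\ \mu\ }X\xrightarrow{\ \partial\ }P^1
  \longrightarrow P^2\longrightarrow\cdots
\]
with $A^0=X$. It is a complex, since \eqref{eq:key} with $Y=P^1$ gives
$\partial\mu=0$. For $n\geqslant0$ put $C^n=\Coker(A^{n-2}\to A^{n-1})$. Then
$C^0=M$, and the induced map $\mu^n\colon C^n\to A^n$ has cokernel $C^{n+1}$.
By \eqref{eq:key}, the sequence
\[
  \Hom{P^{n+1}}{Y}\longrightarrow\Hom{A^n\oplus L}{Y}\longrightarrow
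  \Hom{C^n\oplus L}{Y}\longrightarrow0
\]
is exact for all $L,Y\in\MCM$. As $A^n$ maps into $\m P^{n+1}$, the Nakayama
argument in the proof of Theorem~A shows that $\mu^n\oplus1_L$ is an
$\MCM$-envelope. By Lemma~\ref{lem:formal}(b) and induction, each $n$th
cosyzygy of $M$ is isomorphic to the direct sum of $C^n$ and a maximal CM
module.

It remains to check that $C^n\in\MCM$ for $n\geqslant d$. If also
$n\geqslant2$, then $C^n$ is a quotient of $P^{n-1}$, which is zero by
\eqref{eq:bound}. If $d=0$, then $\MCM=\fg$. If $n=d=1$, then
$\Ext{i}{C^1}{\Omega}$ vanishes for $i=1$ because $\mu$ is special, and for
$i>1$ because $\Omega$ has injective dimension~$1$.
\end{proof}

\end{document}
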